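\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Rotation vectors of the periodic Toda lattice and the Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the directions of the rotation vectors of the periodic Toda lattice attached to a simple Lie algebra. They fill exactly the open Weyl chamber, and each direction is carried by a single one-parameter family of Lagrangian tori. Moreover, every point of the chamber translated by the rotation vector of the equilibrium is a rotation vector. We also treat the tori of lower dimension, and so obtain a list of all periodic orbits.

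In type A this answers two questions of Kaloshin, Koval and Tsodikovich.
\end{abstract}

\maketitle

\section{Introduction}

The invariant tori of the periodic Toda lattice have been studied in detail ever since Flaschka and McLaughlin \cite{FM} found its action variables. Henrici and Kappeler constructed global Birkhoff coordinates \cite{HK08} and proved that the Hamiltonian is strictly convex in the actions \cite{HK09}. Hence a Lagrangian torus is determined by its frequencies. These results do not say which frequencies occur.

Recently, Kaloshin, Koval and Tsodikovich \cite{KKT} studied the rigidity of the Toda lattice by means of resonant tori whose orbits approximate the four-periodic billiard orbits in a regular triangle. In \cite[\S6]{KKT} they ask which rotation vectors are possible and which other periodic orbits exist. They also propose to consider other root systems.

Our aim is to answer these two questions for the lattice that Bogoyavlensky \cite{Bog} attached to an arbitrary simple Lie algebra. We regard the frequencies $\omega_k$ as the coordinates of a \emph{rotation vector} $\rho=\sum_k\omega_k\alpha_k^\vee$. Let $C$ be the open dominant chamber and $\rho^0$ the rotation vector of the equilibrium. We prove that
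\[
\rho^0+C\ \subset\ \{\text{rotation vectors of Lagrangian tori}\}\ \subset\ C,
\]
and that the middle set meets every ray of $C$ in an open half-line. For the usual chain of $n$ particles, the possible directions are therefore exactly the strictly concave sequences $0,\omega_1,\dots,\omega_{n-1},0$.

Several earlier ideas enter the proof. The billiard limit at high energy (see \cite{ORT}) suggests that all directions in $C$ should occur. The use of critical values as spectral coordinates goes back to Marchenko and Ostrovskii \cite{MO}, and for reflection groups to K.~Saito \cite{Sa93,Sa04}. Periods on the spectral cover for a general Lie algebra were considered by Martinec and Warner \cite{MW}. We integrate their flows by the factorization method of Reyman and Semenov-Tian-Shansky \cite{RS}. Our residue formula for the Hessian follows the approach of Krichever \cite{Kr} and Bikbaev--Kuksin \cite{BK}. To these we add a maximum principle indexed by the Dynkin diagram, and a comparison of every torus with the equilibrium.

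\subsection*{Organization}
In Section \ref{sec:system}, we describe the spectrum of the Lax matrix and construct global action variables in all types (Proposition \ref{prop:toric}). In Section \ref{sec:rot}, we state and prove the main result (Theorem \ref{thm:main}). The comparison with the equilibrium is proved in Appendix \ref{sec:app}.

\section{The integrable system}\label{sec:system}

\subsection{Preliminaries: the Lax matrix}
Let $\mathfrak g$ be a complex simple Lie algebra of rank $r\ge2$, with Weyl group $W$ and Coxeter number $h$. Let $\ft$ be the Cartan subalgebra of its split real form. We identify $\ft$ with $\ft^*$ by an invariant form $\langle\cdot,\cdot\rangle$ that is positive on $\ft$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $s_k$ the simple reflections, and $\alpha_0$ the lowest root. Write $\sum_{i=0}^rn_i\alpha_i=0$ with $n_0=1$. Put
\[
C=\{x\in\ft\mid\alpha_k(x)>0\ (1\le k\le r)\},\qquad A_{jk}=\delta_{jk}-\tfrac12\alpha_j(\alpha_k^\vee)\ge0 .
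\]
The \emph{periodic Toda lattice} is the system on $T^*\ft$ with Hamiltonian
\[
H=\tfrac12|p|^2+\sum_{i=0}^rn_ie^{\alpha_i(q)}.
\]
Other positive coefficients are reduced to these by translating $q$ and rescaling time. The function $H$ is proper, and its only critical point is the origin.

Choose real root vectors $e_i,f_i$ for $\pm\alpha_i$ $(0\le i\le r)$, exchanged by the transposition of $\mathfrak g$, with $\langle e_i,f_i\rangle=1$. Set $a_i=\sqrt{n_i}\,e^{\alpha_i(q)/2}$ and
\[
L(z)=p+\sum_{i=1}^ra_i(e_i+f_i)+a_0(ze_0+z^{-1}f_0).
\]
Let $P=(P_1,\dots,P_r)$ be real basic invariants with $P_1=\frac12\langle\cdot,\cdot\rangle$ and $\deg P_r=h$. By Kostant \cite{Ko}, the element $\Lambda=\sum_{i=0}^r\sqrt{n_i}\,e_i$ is regular semisimple, and we may scale $P_r$ so that $P(\Lambda)=e:=(0,\dots,0,1)$. Counting weights gives
\begin{equation}\label{eq:PL}
P(L(z))=y+(z+z^{-1})e,\qquad y=y(q,p)\in\R^r,\quad y_1=H.
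\end{equation}
The $y_j$ are independent, since their leading terms in $p$ are the $P_j(p)$.

Let $f$ be a local holomorphic invariant function on $\mathfrak g$, and let $X=\nabla f(L(\zeta))=X_++X_0+X_-$ be the triangular decomposition. The Hamiltonian vector field of $f(L(\zeta))$ is
\begin{equation}\label{eq:Lax}
\dot L(z)=[M(z),L(z)],\qquad M(z)=-\frac12\Big(\frac{\zeta+z}{\zeta-z}X+X_+-X_-\Big).
\end{equation}
This is the usual $r$-matrix formula. It is checked by comparing the three triangular components and using $[X,L(\zeta)]=0$. In particular the $y_j$ Poisson commute.

The equilibrium is described by the following known fact \cite{Fr,FLO}.

\begin{lemma}\label{lem:eq}
There are signs $\ep_k=\pm1$, opposite on adjacent nodes, and numbers $m_k>0$ with $Am=\cos(\pi/h)\,m$, that have the following properties.
\begin{enumerate}
\item At the origin, $L(e^{i\theta})$ is conjugate for $0\le\theta\le\pi$ to the element of $\overline C$ on which $\alpha_k$ equals $2m_k\sin(\theta/h)$ if $\ep_k=1$, and $2m_k\sin((\pi-\theta)/h)$ if $\ep_k=-1$.
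\item The frequencies of the small oscillations are $m_1,\dots,m_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transpose $\Lambda'$ commutes with $\Lambda$, and at the origin $L(z)$ is conjugate to $z^{1/h}\Lambda+z^{-1/h}\Lambda'$. The principal automorphism of order $h$ acts on the centralizer of $\Lambda$ as a Coxeter element \cite{Ko}. Thus $L(e^{i\theta})$ runs along a circle in a Coxeter plane with angular speed $1/h$.

By Steinberg \cite{St}, we may assume that this plane meets $C$ in a sector of angle $\pi/h$, whose edges lie on the walls of the two colors of the Dynkin diagram. The function $P_r$ is critical along the circle on these edges, so by \eqref{eq:PL} they correspond to $\theta=0,\pi$. This gives (1) with $m_k=|\alpha_k(\Lambda)|$. The equation for $m$ is part of Steinberg's description.

The Hessian of the potential is $\operatorname{ad}\Lambda\operatorname{ad}\Lambda'$ on the fixed space $\ft$ of the automorphism. Its eigenvectors are the sums of root vectors over the $r$ Coxeter orbits of roots, and these orbits are represented by the $\ep_k\alpha_k$. This gives (2).
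\end{proof}

\subsection{The spectrum}
Let $\Gamma$ be the matrix $(\langle\nabla P_i,\nabla P_j\rangle)$, regarded as a polynomial in the values of $P$. Its entries have degree less than $2h$, so $\Gamma(y+ue)$ is affine in $u$. The determinant of $\Gamma$ is the discriminant, which has degree $rh$ and does not vanish at $e$. Hence $\det\Gamma(y+ue)$ has degree $r$ in $u$, with constant leading coefficient.

For $y\in\mathcal U:=P(C)$, the matrix $\Gamma(y)$ is positive definite. Therefore the $r$ roots of $\det\Gamma(y+ue)$ are real and nonzero, and the multiplicity of each root is the corank of $\Gamma$ there. Consequently, the solution of
\[
P(\lambda(u))=y+ue,\qquad\lambda(0)\in C,
\]
continues holomorphically to $\Im u>0$. Since $P$ is a finite map, $\lambda$ is continuous on $\mathcal U\times\{\Im u\ge0\}$. For $\Im u<0$ we put $\lambda(u)=\overline{\lambda(\bar u)}$.

The next proposition is a form of Saito's linearization theorem \cite{Sa04}. We prove the version that we need.

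\begin{prop}\label{prop:spec}
There is an analytic diffeomorphism $t:\mathcal U\to(0,\infty)^r$ such that the roots are $u_k=\ep_kt_k$, and the following hold.
\begin{enumerate}
\item[(a)] Let $u_*$ be a root and $J=\{k\mid u_k=u_*\}$. Locally in $(y,u)$,
\[
\lambda=\lambda^\perp+\tfrac12\sum_{k\in J}S_k\alpha_k^\vee,\qquad S_k=\alpha_k(\lambda),\qquad S_k^2=(t_k-\ep_ku)\,g_k,
\]
where $\lambda^\perp$ and $g_k$ are holomorphic and $c_k:=g_k|_{u=u_k}>0$. Moreover, $\alpha_k(\lambda(u))>0$ for $0\le\ep_ku<t_k$.
\item[(b)] For real $u$, let $s_u$ be the product of the commuting reflections $s_k$ with $0<u_k/u<1$. Then
\begin{equation}\label{eq:rule}
\overline{\lambda(u)}=s_u\lambda(u).
\end{equation}
\item[(c)] As $u\to\infty$ with $\Im u\ge0$, we have $\lambda=u^{1/h}\chi+O(|u|^{-1/h})$ with $\chi$ independent of $y$. All derivatives of $\lambda$ in $y$ are $O(|u|^{-1/h})$.
\item[(d)] There is $\delta>0$ such that, for each $y$, some $k$ satisfies $t_k>\delta y_1^{h/2}$ and $\alpha_k(\lambda(u))\ge\delta\sqrt{y_1}$ for $0\le\ep_ku\le\delta y_1^{h/2}$.
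\end{enumerate}
\end{prop}

\begin{proof}
Call $y$ \emph{good} if the roots can be numbered so that $\ep_ku_k>0$ and $\alpha_k(\lambda(u_k))=0$. By Lemma \ref{lem:eq}, the value of $y$ at the origin is good, with $t_k=2$. The good points form a closed subset of $\mathcal U$ by continuity.

Let $y$ be good. The gradients $\nabla P_j(\lambda(u_*))$ span the fixed space of the stabilizer $W'$ of $\lambda(u_*)$. This space is defined over $\R$, so its codimension is the corank of $\Gamma$, namely $|J|$. It lies in $\bigcap_{k\in J}\ker\alpha_k$, and hence equals this intersection. Thus $W'$ is generated by the commuting reflections $s_k$, $k\in J$.

It follows that the $\alpha_k^2$ $(k\in J)$, together with linear coordinates on the fixed space, are local coordinates at $y+u_*e$. Also, $\det\Gamma$ is a unit times $\prod_{k\in J}\alpha_k^2$. This product vanishes to order $|J|$ in $u$, so each factor has a simple zero. By the implicit function theorem, nearby points are good, the $u_k$ are analytic, and $\lambda$ has the form in (a). As $\mathcal U$ is connected, all points are good.

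Relation \eqref{eq:rule} holds near $u=0$. It persists past each root, because a loop around $u_*$ changes the signs of the $S_k$, $k\in J$. By \eqref{eq:rule}, $\alpha_k(\lambda)$ is real between $0$ and $u_k$. It does not vanish there, by the description of the stabilizers. This completes (a) and (b).

For (c), apply the local inverse of $P$ at $e$ to $P(u^{-1/h}\lambda)$. The branch of this inverse is independent of $y$ by connectedness.

For (d), we may assume $|\lambda(0)|=1$ by homogeneity. For uniformly small $|u|$, the point $\lambda(u)$ is close to $W\lambda(0)$, hence close to $\lambda(0)$ by connectedness. It suffices to choose $k$ with $\alpha_k(\lambda(0))$ maximal.

Finally, the covectors $d(S_k^2)=c_k\,dt_k$ $(k\in J)$ form a basis of $\ker\Gamma(y+u_*e)$. The kernels at distinct roots of a definite pencil are independent, so $t$ is a local diffeomorphism. If $t$ stays in a compact subset of $(0,\infty)^r$, then $y$ is bounded by (d), and $\det\Gamma(y)$ stays away from $0$. Thus $t$ is proper, and so it is a diffeomorphism.
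\end{proof}

We use $t$ as coordinates and write $\partial_k=\partial/\partial t_k$. The derivatives of $\lambda$ in $t$ also satisfy \eqref{eq:rule}. Homogeneity and translation of $y$ along $e$ give
\begin{equation}\label{eq:hom}
\lambda(su;st)=s^{1/h}\lambda(u;t),\qquad\partial_u\lambda=-\sum_k\ep_k\partial_k\lambda .
\end{equation}

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
For $\Im u>0$ and all $j,k$,
\[
\ep_j\Im\alpha_j(\partial_k\lambda)\ge0,\qquad\ep_j\Im\alpha_j(\lambda)<0 .
\]
Moreover, $\partial_ky_1=hc_k/(4|\alpha_k|^2)>0$.
\end{lemma}

\begin{proof}
Fix $k$ and put $\phi_j=\ep_j\Im\alpha_j(\partial_k\lambda)$. These harmonic functions tend to $0$ at infinity. By Proposition \ref{prop:spec}(a), the only unbounded term of $\partial_k\lambda$ is $c_k\alpha_k^\vee/(4S_k)$. Near $u_k$ we have $\ep_k\Im(1/S_k)\ge-\mathrm{const}$, and $\ep_j\ep_k\alpha_j(\alpha_k^\vee)\ge0$ for all $j$. Hence the $\phi_j$ are bounded below. Let $\mu=\min(0,\inf_{j,u}\phi_j/m_j)$.

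On the real axis, \eqref{eq:rule} gives three conditions:
\begin{itemize}
\item $\phi_j=0$ for $0\le\ep_ju<t_j$;
\item $\alpha_j(\partial_k\lambda)$ is purely imaginary for $\ep_ju>t_j$;
\item $\phi_j=\sum_lA_{jl}\phi_l$ for $\ep_ju<0$, because there $\Im\partial_k\lambda$ is a combination of the coroots $\alpha_l^\vee$ with $\ep_l=-\ep_j$.
\end{itemize}
By the second condition, $\phi_j$ extends evenly and harmonically across the ray $\ep_ju>t_j$. By the other two, its remaining boundary values are at least $\cos(\pi/h)\mu m_j$, apart from finitely many points. The minimum principle gives $\mu\ge\cos(\pi/h)\mu$, so $\mu=0$.

It follows that $\ep_j\Im\alpha_j(\lambda(u;st))$ is nondecreasing in $s$. By \eqref{eq:hom}, it is $O(s^{1/h-1})$ as $s\to\infty$, so it is nonpositive. It is negative because $\alpha_j(\lambda)$ is not constant.

The function $\langle\partial_k\lambda,\partial_l\lambda\rangle$ is a matrix coefficient of $\Gamma(y+ue)^{-1}$. Hence it is rational in $u$, and it vanishes at infinity. Its poles are read off from Proposition \ref{prop:spec}(a), and we get
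\[
\langle\partial_k\lambda,\partial_l\lambda\rangle=\frac{\delta_{kl}\,c_k}{4|\alpha_k|^2(t_k-\ep_ku)} .
\]
Now use $\partial_ky_1=\langle\lambda,\partial_k\lambda\rangle$ and the identity $\lambda=h\sum_l(t_l-\ep_lu)\partial_l\lambda$, which follows from \eqref{eq:hom}.
\end{proof}

Let $\mathcal B=\{y\in\mathcal U\mid t_k\ge2\text{ for all }k\}$. A holomorphic function with nonnegative imaginary part is nondecreasing on any interval where it is real, and strictly increasing unless it is constant. Therefore, for $y\in\mathcal B$ and $-2<\ep_ju<t_j$,
\begin{equation}\label{eq:mono}
\alpha_j(\partial_k\lambda)\text{ is nondecreasing, and }\alpha_j(\lambda)\text{ is strictly decreasing, in }\ep_ju .
\end{equation}

\subsection{The actions and their flows}
The map $y(q,p)$ takes values in $\mathcal B$. Indeed, $L(z)$ is Hermitian for $|z|=1$, so $\Gamma(y+ue)\ge0$ on $[-2,2]$. A null vector at an interior point would be a null vector for all $u$, which is impossible.

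On $\mathcal B$, write $t_k=2\cosh\ell_k$ with $\ell_k\ge0$, and define
\begin{equation}\label{eq:action}
I_k=\frac1\pi\int_0^{\ell_k}\langle\alpha_k^\vee,\lambda(2\ep_k\cosh x)\rangle\,dx .
\end{equation}
Then $I_k\ge0$, with equality exactly when $t_k=2$.

We also need a contour form of $I_k$. Let $\varpi_k^\vee$ be the fundamental coweight. Define $\varphi_k(z)$ to be $\langle\varpi_k^\vee,\lambda(z+z^{-1})\rangle$ for $\Im z>0$, and $\langle s_k\varpi_k^\vee,\lambda(z+z^{-1})\rangle$ for $\Im z<0$. By \eqref{eq:rule}, $\varphi_k$ continues across the half-axis $\ep_kz>0$, except on the segment $\ep_k[e^{-\ell_k},e^{\ell_k}]$. There it jumps by $\langle\alpha_k^\vee,\lambda\rangle$. Hence
\begin{equation}\label{eq:contour}
I_k=\pm\frac1{2\pi}\oint_\gamma\varphi_k(\zeta)\frac{d\zeta}\zeta ,
\end{equation}
where $\gamma$ is a thin loop around this segment on which $\lambda$ is regular. In particular, $I_k$ is analytic on $\mathcal B$ up to the boundary.

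\begin{lemma}\label{lem:M}
The matrix $N_{jk}=\partial_kI_j$ is invertible on $\mathcal B$, and $N_{kk}>0$. The vector field $E=\sum_jI_j\,\partial/\partial I_j=\sum_k\eta_k\partial_k$ satisfies $\eta_k\ge I_k/N_{kk}$, and $\eta_k=0$ when $t_k=2$. At the origin of $T^*\ft$, we have $\partial y_1/\partial I_k=m_k$.
\end{lemma}

\begin{proof}
If $t_j=2$, expanding \eqref{eq:action} gives $N_{jk}=\delta_{jk}\sqrt{c_j}/(2|\alpha_j|^2)$.

Suppose $t_j>2$. For $k\ne j$, the function $\alpha_j(\partial_k\lambda)$ vanishes at $u_j$, so $N_{jk}\le0$ by \eqref{eq:mono}. Also, $\sum_kt_k\alpha_j(\partial_k\lambda)=\alpha_j(\lambda/h-u\partial_u\lambda)$ is positive on the path of integration, by \eqref{eq:hom} and \eqref{eq:mono}.

Thus $N$ has nonpositive off-diagonal entries and $Nt>0$. Such a matrix has a positive diagonal and a nonnegative inverse. Hence $\eta=N^{-1}I\ge0$, and the $k$-th row of $N\eta=I$ gives the assertions on $\eta_k$.

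At the origin, $c_k=4m_k^2/h^2$ by Lemma \ref{lem:eq}. So $\partial_ky_1/N_{kk}=h\sqrt{c_k}/2=m_k$.
\end{proof}

By Proposition \ref{prop:spec}(d), $|I|\to\infty$ as $y_1\to\infty$. On the other hand, homogeneity gives $t_k=O(y_1^{h/2})$ and $|\lambda(u)|=O(\sqrt{y_1}+|u|^{1/h})$. Hence
\begin{equation}\label{eq:growth}
|I|=O(\sqrt{y_1}\log y_1)\qquad(y_1\to\infty).
\end{equation}

\begin{prop}\label{prop:toric}
The map $I:\mathcal B\to[0,\infty)^r$ is an analytic diffeomorphism. There is a symplectomorphism $T^*\ft\cong\C^r$ under which $I_k=|z_k|^2/2$.
\end{prop}

\begin{proof}
We first show that the flow of $I_k$ is $2\pi$-periodic. It is complete, since it preserves $H$. Near each point of $\gamma$, the function $\varphi_k(\zeta)$ is the value at $L(\zeta)$ of a local invariant function. The gradient $X(\zeta)$ of this function is conjugate to $\varpi_k^\vee$.

Integrating \eqref{eq:Lax} as in \eqref{eq:contour}, we obtain Lax equations with matrices $M_{\rm in}(z)$ and $M_{\rm out}(z)$, holomorphic inside and outside $\gamma$. On $\gamma$ we have $M_{\rm out}-M_{\rm in}=\pm iX$. The points $0$ and $\infty$ lie outside $\gamma$, and $M_{\rm out}(0)$, $M_{\rm out}(\infty)$ belong to the two opposite Borel subalgebras containing $\ft$.

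Solve $\dot g=Mg$, $g(0)=1$, in the adjoint group, for both matrices. Then $L(\tau)=\operatorname{Ad}(g)L(0)$, and on $\gamma$ we have the factorization
\[
g_{\rm in}^{-1}g_{\rm out}=\exp(\pm i\tau X|_{\tau=0}).
\]
At $\tau=2\pi$ the right side is $1$. So $g_{\rm in}$ and $g_{\rm out}$ glue to a holomorphic map on the Riemann sphere, which is a constant $g$. This constant lies in both Borel subgroups, hence in the maximal torus. Comparing the positive coefficients of $e_i$ and $f_i$ in $L(2\pi)$ gives $g=1$.

Thus $I$ is the moment map of a torus action, and it is proper. By Lemma \ref{lem:M}, a fixed point is a critical point of $H$, so it can only be the origin. The origin is fixed, since the action preserves $H$, and $I=0$ there.

The weights $w_1,\dots,w_r\in\mathbb Z^r$ at the origin have nonnegative entries, because $I\ge0$. They are linearly independent, because the $I_k$ are independent. By Lemmas \ref{lem:eq} and \ref{lem:M}, the numbers $m\cdot w_j$ are a permutation of the $m_k$. For an invertible matrix with nonnegative integer entries, $\sum_jm\cdot w_j=\sum_km_k$ holds only if it is a permutation matrix. So the weights are the standard basis, and the action is effective.

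We now use the following theorem \cite{HNP,KL}. For a connected symplectic toric manifold with proper moment map, the image is a closed, convex, locally polyhedral set. Its vertices are the images of the fixed points, and near a vertex it is the cone spanned by the weights. This image determines the manifold with its moment map.

In our case the image lies in the orthant and has a single vertex, so it is the whole orthant. This gives the symplectomorphism. The function $y$ is constant on orbits, so it defines a continuous section of the local homeomorphism $I:\mathcal B\to[0,\infty)^r$. The image of this section is open, and it is closed because $y$ is proper. Hence it is all of $\mathcal B$.
\end{proof}

\section{Rotation vectors}\label{sec:rot}

\subsection{The main theorem}
By Proposition \ref{prop:toric}, $H$ is an analytic function of $I\in[0,\infty)^r$. Put
\[
\omega_k=\frac{\partial H}{\partial I_k},\qquad\rho=\sum_k\omega_k\alpha_k^\vee,\qquad\rho^0=\rho|_{I=0}=\sum_km_k\alpha_k^\vee .
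\]
For a nonempty set $S\subset\{1,\dots,r\}$, let $O_S$ be the face of the orthant on which $I_k>0$ exactly for $k\in S$. Each point of $O_S$ is an invariant torus of dimension $|S|$, on which the motion is linear with frequency vector $\omega_S=(\omega_k)_{k\in S}$. Let $\mathrm{pr}_S:\ft\to\R^S$ be the map $\sum_kb_k\alpha_k^\vee\mapsto(b_k)_{k\in S}$.

\begin{thm}\label{thm:main}
For every $I$, we have $\rho\in C$ and $\omega_k\ge m_k$. For every nonempty $S$, the following hold.
\begin{enumerate}
\item The map $\omega_S$ is an analytic diffeomorphism from $O_S$ onto an open set $\mathcal R_S$, and
\[
\mathrm{pr}_S(\rho^0+C)\subset\mathcal R_S\subset\mathrm{pr}_S(C).
\]
\item Every ray of the cone $\mathrm{pr}_S(C)$ meets $\mathcal R_S$ in an open half-line. Along this half-line, the energy increases strictly to infinity. At its finite end, the tori shrink to a torus of lower dimension.
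\end{enumerate}
\end{thm}

An orbit over $O_S$ is periodic exactly when $\omega_S$ is proportional to an integer vector. So the theorem lists all periodic orbits.

\begin{cor}\label{cor:per}
For each nonempty $S$ and each primitive integer vector $b\in\mathrm{pr}_S(C)$, there is a number $T(b)\in(0,\infty)$ with the following property. A torus in $O_S$ with $\omega_S=2\pi b/T$ exists if and only if $0<T<T(b)$, and it is then unique. Its orbits have minimal period $T$. Every nonconstant periodic orbit lies on exactly one of these tori. For $S=\{1,\dots,r\}$,
\[
\min_j\frac{\pi\sum_kb_k\,\alpha_j(\alpha_k^\vee)}{(1-\cos(\pi/h))\,m_j}\le T(b)\le\min_j\frac{2\pi b_j}{m_j}.
\]
\end{cor}

\begin{example}
In type $\mathrm A_{n-1}$, with $|\alpha_k|^2=2$, we have $H=\frac12\sum p_j^2+\sum e^{q_j-q_{j+1}}$ and $m_k=2\sin(k\pi/n)$. The $I_k$ are the actions of \cite{FM}, and $C$ is given by
\[
2\omega_k>\omega_{k-1}+\omega_{k+1},\qquad\omega_0=\omega_n=0 .
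\]
For three particles, the possible ratios are exactly $\frac12<\omega_1/\omega_2<2$. Every pair with $2\omega_1-\omega_2>\sqrt3$ and $2\omega_2-\omega_1>\sqrt3$ occurs. For $b=(1,1)$ the two bounds in Corollary \ref{cor:per} coincide, and $T(b)=2\pi/\sqrt3$.
\end{example}

\begin{example}
In type $\mathrm G_2$, with $\alpha_1$ short, the possible ratios are exactly $\frac32<\omega_2/\omega_1<2$. The ratio at the equilibrium is $\sqrt3$.
\end{example}

\subsection{Computation of the frequencies}
For $y\in\mathcal B$, put
\[
v=\lambda-E\lambda=\lambda-\sum_k\eta_k\partial_k\lambda .
\]
This function satisfies \eqref{eq:rule}. Since $\eta\ge0$, statement \eqref{eq:mono} shows that $\alpha_j(v)$ is strictly decreasing in $\ep_ju$ for $-2<\ep_ju<t_j$. Since $EI_j=I_j$, we have
\begin{equation}\label{eq:zero}
\int_0^{\ell_j}\alpha_j(v(2\ep_j\cosh x))\,dx=0 .
\end{equation}
If $t_j>2$, these two facts give $\alpha_j(v(2\ep_j))>0$. If $t_j=2$, then $\eta_j=0$ and $\alpha_j(v(2\ep_j))=0$. In both cases monotonicity yields
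\begin{equation}\label{eq:dom}
v(u)\in C\qquad(-2<u<2).
\end{equation}

\begin{prop}\label{prop:freq}
On $\mathcal B$, we have
\begin{equation}\label{eq:rho}
\rho=\frac1h\int_0^\pi v(2\cos\theta)\,d\theta,
\end{equation}
\begin{equation}\label{eq:hess}
\sum_{j,k}\frac{\partial^2H}{\partial I_j\partial I_k}\,dI_j\,dI_k=\sum_kD_k\,dt_k^2,\qquad D_k=\frac{c_k\eta_k}{4h|\alpha_k|^2(t_k^2-4)} .
\end{equation}
The $D_k$ extend to positive analytic functions on $\mathcal B$.
\end{prop}

\begin{proof}
We use the coordinate $w=x+i\theta$ on the half-strip $x\ge0$, $0\le\theta\le\pi$, where $u=2\cosh w$. The root $u_k$ corresponds to the point $w_k=\ell_k$ if $\ep_k=1$, and to $w_k=\ell_k+i\pi$ if $\ep_k=-1$.

Write the right side of \eqref{eq:rho} as $\sum_k\tilde\omega_k\alpha_k^\vee$, and put
\begin{equation}\label{eq:Omega}
\nu_\pm=\sum_{\ep_k=\pm1}\tilde\omega_k\alpha_k^\vee,\qquad\Omega(w)=-i\nu_++\frac1h\int_0^wv\,dw .
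\end{equation}
Then $\Omega$ is purely imaginary on $x=0$, and $\Omega(i\pi)=i\nu_-$. Let $\Psi=\Omega+i\nu_+$ near the lower side, and $\Psi=\Omega-i\nu_-$ near the upper side. By \eqref{eq:zero}, $\alpha_k(\Psi(w_k))=0$. Hence $\Psi$ satisfies \eqref{eq:rule} on both sides. By Proposition \ref{prop:spec}(c), $\Omega-\lambda$ is bounded as $x\to\infty$.

Assume first that the $t_k$ are distinct and greater than $2$. Let $\partial$ be a partial derivative in $t$ of order one or two. Integrate $\langle\partial\lambda,\Omega\rangle\,dw$ around the rectangle $0\le x\le R$, indented at the points $w_k$, and take the imaginary part. The contributions are as follows.
\begin{itemize}
\item The side $x=0$ contributes $0$.
\item The side $x=R$ contributes $\pi\,\partial H$ in the limit $R\to\infty$. Indeed, $H=\frac12\langle\lambda,\lambda\rangle$, and the derivatives of $\lambda$ in $t$ tend to $0$.
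\item On the horizontal sides, the constants $\mp i\nu_\pm$ contribute $-\pi\sum_k\tilde\omega_k\,\partial I_k$. Indeed, $\pi I_k$ is the real part of the integral of $\langle\alpha_k^\vee,\lambda\rangle\,dw$ along the indented side containing $w_k$, and we may differentiate under this integral.
\item The function $\langle\partial\lambda,\Psi\rangle$ is real on the horizontal sides and meromorphic at the $w_k$. It contributes $-\pi$ times the sum of its residues.
\end{itemize}
Therefore
\[
\partial H-\sum_k\tilde\omega_k\,\partial I_k=\sum_k\operatorname{Res}_{w_k}\langle\partial\lambda,\Psi\rangle\,dw .
\]
Near $w_k$, we have $S_k^2\sim-2c_k\sinh\ell_k\,(w-w_k)$ and $\alpha_k(v)\sim-c_k\eta_k/(2S_k)$. Thus
\[
\alpha_k(\Psi)\sim\frac{\eta_kS_k}{2h\sinh\ell_k}.
\]
Unless $\partial=\partial_k^2$, we have $\alpha_k(\partial\lambda)=O(1/S_k)$, and there is no pole at $w_k$. Taking $\partial$ of order one gives $\tilde\omega=\omega$. For $\partial=\partial_k^2$, we have $\alpha_k(\partial\lambda)\sim-c_k^2/(4S_k^3)$, and the residue is $D_k$. Since $\partial_k\partial_lH-\sum_j\omega_j\,\partial_k\partial_lI_j$ is the value of the Hessian on $(\partial_k,\partial_l)$, this proves \eqref{eq:hess}.

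Both formulas extend to $\mathcal B$ by continuity. For \eqref{eq:rho}, note that $\eta_k\partial_k\lambda=O(\sqrt{t_k-2})$ uniformly on $[-2,2]$. Finally, $\eta_k\ge I_k/N_{kk}$ shows that $\eta_k/(t_k-2)$ is positive in the interior and at least $1$ on the face $t_k=2$.
\end{proof}

\begin{example}
At the equilibrium, \eqref{eq:hess} gives
\[
H=h+\sum_km_kI_k+\frac1{8h}\sum_k|\alpha_k|^2I_k^2+O(|I|^3).
\]
For the $n$-particle chain, this is the known Birkhoff normal form; see \cite{HK09}.
\end{example}

The last ingredient is a comparison with the equilibrium. It is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:comp}
For every $I$ and $k$, we have $\omega_k\ge m_k$. If $I_j=0$, then $\alpha_j(\rho)\le\alpha_j(\rho^0)$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:dom} and \eqref{eq:rho}, we have $\rho\in C$. The inequality $\omega_k\ge m_k$ is part of Proposition \ref{prop:comp}. By \eqref{eq:hess}, the Hessian of $H$ is positive definite on the closed orthant. So $\omega_S$, which is the gradient of $H$ on the convex set $O_S$, is a diffeomorphism onto an open subset of $\mathrm{pr}_S(C)$.

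Let $b=\sum_kb_k\alpha_k^\vee\in\rho^0+C$. By \eqref{eq:growth}, the function $\sum_kb_kI_k-H$ attains its maximum on the closure of $O_S$. At a maximum point, put $K=\{j\mid I_j=0\}$ and $d_k=\omega_k-b_k$. Then $d_k=0$ for $k\notin K$, and $d_k\ge0$ for $k\in K\cap S$. For $j\in K$, Proposition \ref{prop:comp} gives
\[
\sum_{k\in K}\alpha_j(\alpha_k^\vee)\,d_k=\alpha_j(\rho)-\alpha_j(b)\le\alpha_j(\rho^0)-\alpha_j(b)<0 .
\]
The inverse of a Cartan matrix of finite type has nonnegative entries and a positive diagonal. Hence $d_k<0$ for all $k\in K$, which forces $K\cap S=\emptyset$. Thus the maximum point lies in $O_S$, and $\omega_S=\mathrm{pr}_S(b)$ there. This proves (1).

By (1), every ray of $\mathrm{pr}_S(C)$ meets $\mathcal R_S$. Consider the vector field
\[
Y=\sum_{k\in S}\frac{\partial_kH}{D_k}\,\partial_k
\]
on $O_S$. Its coefficients are positive by Lemma \ref{lem:max} and Proposition \ref{prop:freq}. By \eqref{eq:hess}, the Hessian pairs $Y$ with any tangent vector $Y'$ of $O_S$ to give $dH(Y')$. This means that $Y\omega_k=\omega_k$ for $k\in S$. So the flow of $Y$ multiplies $\omega_S$ by $e^\tau$, while it strictly increases $H$ and all $t_k$, $k\in S$.

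By convexity, $\sum_{k\in S}\omega_kI_k\ge H-H(0)$. Together with \eqref{eq:growth}, this shows that $H$ is bounded whenever $\omega_S$ is bounded. Since the $t_k$ increase, the flow of $Y$ therefore exists for all $\tau\ge0$. We conclude that the intersection of $\mathcal R_S$ with a ray is nonempty, open, and stable under multiplication by numbers greater than $1$. It stays away from $0$, because $\omega_k\ge m_k$. So it is an open half-line.

The energy tends to infinity along this half-line, since $\omega$ is bounded on bounded sets. Toward the finite end, the $t_k$ decrease, so $I$ converges. The limit is not in $O_S$, because $\mathcal R_S$ is open. This proves (2). \qed

\section{Summary and discussions}

We have shown that the directions of the rotation vectors of a periodic Toda lattice are exactly those of the open Weyl chamber, and we have listed all its periodic orbits. The restriction $\rho\in C$ comes from a maximum principle for the spectrum of the Lax matrix. The existence of tori comes from convexity and the comparison with the equilibrium.

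The threshold on each ray is bounded explicitly from both sides, but we do not give a closed formula for it. We have not treated the twisted affine types, and we make no claim about the rigidity problem of \cite{KKT}. Corollary \ref{cor:per} supplies all the resonant tori on which an integrable deformation can be tested.

\appendix

\section{Proof of Proposition \ref{prop:comp}}\label{sec:app}

Let $y\in\mathcal B$, and let $\Omega$ be given by \eqref{eq:Omega}, where now $\tilde\omega=\omega$. For $0\le s\le\pi$, define
\[
Z_k(x,s)=\begin{cases}-\Im\alpha_k(\Omega(x+is))&(\ep_k=1),\\ \phantom{-}\Im\alpha_k(\Omega(x+i(\pi-s)))&(\ep_k=-1),\end{cases}
\]
and extend it evenly in $x$. Since $v$ is real on $x=0$, the vector $Z$ is harmonic in the open strip. It is continuous on the closed strip.

On each horizontal side of the $w$-strip, $\Im\Omega$ is a combination of the coroots of the corresponding sign. Hence
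\[
Z(0,0)=2\omega,\qquad Z(x,\pi)=AZ(x,0),\qquad-\partial_sZ(x,0)=\sigma(x),
\]
where $\sigma_k(x)=h^{-1}\Re\alpha_k(v(2\ep_k\cosh x))$. The last equality holds as a limit in $L^1_{\rm loc}$.

If $I_k=0$, then $\sigma_k=0$. Otherwise, $\sigma_k$ is even, vanishes for $|x|>\ell_k$, and decreases on $(0,\ell_k)$. It has integral $0$ by \eqref{eq:zero}. It is smooth on $(-\ell_k,\ell_k)$, with inverse square root singularities at the endpoints. So its Fourier transform satisfies $\hat\sigma_k(\xi)=O(|\xi|^{-1/2})$.

We claim that, for every $\tau>0$,
\begin{equation}\label{eq:gauss}
\int_\R e^{-\tau\xi^2}\hat\sigma_k\,d\xi\ge0,\qquad\int_\R\xi^2e^{-\tau\xi^2}\hat\sigma_k\,d\xi\ge0 .
\end{equation}
We may assume $\ell=\ell_k>0$. With $g(x)=e^{-x^2/4\tau}$, the two integrals are positive multiples of $\int_0^\ell g\sigma_k\,dx$ and $-\int_0^\ell g''\sigma_k\,dx$. The first is nonnegative, because $g$ and $\sigma_k$ both decrease and $\sigma_k$ has mean zero.

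For the second, put $G(x)=g'(x)-xg'(\ell)/\ell$. This function vanishes at $0$ and $\ell$. It is nonpositive between them, since $g'(x)/x$ increases. Using the mean zero property again, we get
\[
-\int_0^\ell g''\sigma_k\,dx=-\int_0^\ell G'\sigma_k\,dx=\int_0^\ell G\sigma_k'\,dx\ge0 .
\]
This proves \eqref{eq:gauss}.

Let $Z^0$ be the function $Z$ of the equilibrium, for which $\sigma=0$, and put $V=Z-Z^0$. By Proposition \ref{prop:spec}(c), $V$ converges exponentially to a constant vector as $|x|\to\infty$. This vector is fixed by $A$. The spectral radius of $A$ is $\cos(\pi/h)<1$, so the vector is $0$.

Taking the Fourier transform in $x$ gives
\[
\hat V(\xi,s)=\hat V(\xi,0)\cosh\xi s-\hat\sigma(\xi)\frac{\sinh\xi s}{\xi}.
\]
Put $\kappa=\xi^{-1}\tanh\pi\xi$ and $\beta=1/\cosh\pi\xi$. The condition at $s=\pi$ yields
\begin{align}
\hat V(\xi,0)&=\sum_{n\ge0}\kappa\beta^nA^n\hat\sigma,\label{eq:V1}\\
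(1-A)\hat V(\xi,0)&=\kappa\hat\sigma-\xi^2\sum_{n\ge1}\kappa\,\frac{1-\beta}{\xi^2}\,\beta^{n-1}A^n\hat\sigma .\label{eq:V2}
\end{align}
All terms are absolutely integrable in $\xi$, and both series converge in $L^1$.

Call a function a \emph{Gaussian mixture} if it equals $\int e^{-\tau\xi^2}d\mu(\tau)$ for a positive measure $\mu$ on $(0,\infty)$. Products of Gaussian mixtures are Gaussian mixtures. The expansions
\[
\kappa=\frac2\pi\sum_{n\ge0}\frac1{\xi^2+(n+\frac12)^2},\qquad\beta=\prod_{n\ge0}\Big(1+\frac{\xi^2}{(n+\frac12)^2}\Big)^{-1}
\]
show that $\kappa$ and $\beta$ are Gaussian mixtures. If $\mu$ is the probability measure representing $\beta$, then
\[
\frac{1-\beta}{\xi^2}=\int_0^\infty e^{-\tau\xi^2}\mu((\tau,\infty))\,d\tau
\]
is one as well.

Now integrate \eqref{eq:V1} in $\xi$. Since $A$ has nonnegative entries, the first inequality in \eqref{eq:gauss} gives $2(\omega-m)=V(0,0)\ge0$.

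If $I_j=0$, then $\hat\sigma_j=0$. Integrating the $j$-th component of \eqref{eq:V2} and using the second inequality in \eqref{eq:gauss}, we obtain
\[
\alpha_j(\rho-\rho^0)=\big((1-A)V(0,0)\big)_j\le0 .
\]
This completes the proof. \qed

\end{document}
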